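\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}

\title{A Morse-Smale index theorem for indefinite elliptic systems\\ on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
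\maketitle

\begin{abstract}
Portaluri and Waterstraat proved that the spectral flow of an indefinite elliptic system equals a Maslov index when a smooth star-shaped domain is shrunk radially. We prove this equality for every $\gamma$-continuous family of bounded open sets, without assuming boundary regularity, monotonicity, constant topology or non-degeneracy. We also show that $\gamma$-continuity is necessary. On every bounded open set the index is obtained as a signed count of conjugate instants. The equality extends to systems of higher order on manifolds, and it yields bifurcation under deformation of the domain.
\end{abstract}

\section{Introduction}
By a theorem of Morse, the index of a Riemannian geodesic is the number of its conjugate points. Smale \cite{Smale} found the analogue for partial differential equations. If a domain $\Omega$ is shrunk smoothly through domains $\Omega_t$ to one of small volume, then the Morse index of a strongly elliptic selfadjoint operator with the unique continuation property is
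\begin{equation}\label{smale}
\mu_{Morse}=\sum_t m(t),
\end{equation}
where $m(t)$ is the nullity of the Dirichlet problem on $\Omega_t\neq\Omega$. Abstract versions are due to Uhlenbeck \cite{Uhlenbeck} and to Frid and Thayer \cite{FT}.

For semi-Riemannian geodesics both sides of \eqref{smale} can be infinite \cite{Helfer}, and they have to be replaced by a spectral flow and an intersection number (cf. \cite{MPP}). Portaluri and Waterstraat \cite{PW} did this for the systems
\begin{equation}\label{bvp}
\left\{
\begin{aligned}
J\Delta u+S(x)u&=0&&\text{in }\Omega_t,\\
u&=0&&\text{on }\partial\Omega_t,
\end{aligned}
\right.
\end{equation}
where $u$ has values in $\R^k$, $J=\diag(\pm1,\ldots,\pm1)$ and $S(x)$ is symmetric. They assumed that $S$ is smooth, that $\Omega_t=t\Omega$ for a smooth star-shaped domain $\Omega\subset\R^n$, and that the problem on $\Omega$ is non-degenerate. Their main theorem is
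\begin{equation}\label{pw}
\sfl(h,[0,1])=\mu_{Mas}(\ell,\mu,[0,1]).
\end{equation}
Here $h$ is the path of quadratic forms of \eqref{bvp}, while $\ell$ and $\mu$ are the spaces of Cauchy data and of Dirichlet boundary values in the von Neumann quotient used by Booss-Bavnbek and Furutani \cite{BF}.

Several related formulas are known. Following Deng and Jones \cite{DJ}, Cox, Jones, Latushkin and Sukhtayev \cite{CJLS} treated Schr\"odinger systems on star-shaped Lipschitz domains. Cox, Jones and Marzuola \cite{CJM} allowed a Lipschitz domain to move by Lipschitz diffeomorphisms, for strongly elliptic equations. Latushkin and Sukhtaiev \cite{LS} considered general second order operators and boundary conditions. Booss-Bavnbek and Zhu \cite{BZ} proved a spectral flow formula for elliptic operators of any order on smooth manifolds with boundary, and Hu, Portaluri and Wu \cite{HPW} proved one for gap-continuous paths of symmetric Fredholm operators. In all these works the spaces of boundary values form a bundle over the parameter interval, and a moving domain is pulled back to a fixed one. Hence they do not allow the topology of the domain to change. Huang \cite{Huang} did obtain \eqref{smale} through changes of topology, for scalar strongly elliptic operators and increasing families of quasi-Lipschitz domains. That result rests on the monotonicity of eigenvalues, which is not available for indefinite systems.

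Our aim is to find all families of domains for which \eqref{pw} holds. A family $\Omega_t$ of open subsets of a ball is called \emph{$\gamma$-continuous} if the orthogonal projections onto $H^1_0(\Omega_t)$ are strongly continuous in $t$. The von Neumann quotients of such a family need not form a bundle. However, the usual definition of the Maslov index only counts the angles between $\ell_t$ and $\mu_t$ which pass through zero. This count requires no identification of the spaces, and one can ask whether it exists (Definition \ref{def:maslov}).

\begin{theorem*}
If $\Omega_t$, $t\in[a,b]$, is $\gamma$-continuous and $S$ is bounded and measurable, then the Maslov index exists and
\[\sfl(h,[a,b])=\mu_{Mas}(\ell,\mu,[a,b])=\ind(\Omega_a,S)-\ind(\Omega_b,S),\]
where $\ind$ is the generalised Morse index. Conversely, if the Maslov index exists for all smooth $S$, then the family is $\gamma$-continuous.
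\end{theorem*}

Every bounded open set $\Omega$ can be contracted $\gamma$-continuously to the empty set. One may take $\Omega_t=\Omega\cap\{f<t\}$ for a non-constant linear function $f$ or, if $n\geq2$, for any Morse function. For these families our second theorem counts the conjugate instants explicitly, although $\partial\Omega$ is arbitrary.

\begin{theorem*}
For almost every $\lambda\in\R$ the system with potential $S-\lambda$ has finitely many conjugate instants, and
\[\ind(\Omega,S-\lambda)=-\sum_t\sgn\Gamma_t,\qquad \Gamma_t[u]=\int_{\Omega\cap\{f=t\}}\langle J\partial_\nu u,\partial_\nu u\rangle\,\frac{d\sigma}{|\nabla f|}.\]
\end{theorem*}

We do not prove the equality of spectral flow and Maslov index by deforming Lagrangian paths or by comparing crossing forms. Instead we show that on each single domain the small eigenvalues and the small angles have the same signs and comparable sizes, with constants independent of the domain. This holds for all selfadjoint extensions of a symmetric operator with a bounded inverse. It also gives the index formula for elliptic systems of any even order on manifolds, provided that they have no compactly supported solutions and that their quadratic forms are Fredholm on all relatively compact open sets.

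Sections 2 and 3 introduce the two indices. Section 4 contains the main theorems and Section 5 their proofs. Section 6 deals with bifurcation. Two appendices relate our definitions of the spectral flow and the Maslov index to the usual ones.

\section{The generalised Morse index}

\subsection{The spectral flow for operators on varying spaces}
Hilbert spaces are real and may be trivial; we complexify them when needed. For a selfadjoint operator $A$ and an interval $I$, let $N(A,I)\in\{0,1,\ldots,\infty\}$ be the rank of the spectral projection of $A$ for $I$. The following is Phillips' definition \cite{Phillips} in a local form.

\begin{defi}\label{def:index}
Let $X$ be a topological space and let $A_x$ be a selfadjoint operator on a Hilbert space $H_x$ for each $x\in X$. We call $j:X\to\mathbb Z$ an index function for $A$ if, for every $y\in X$ and every sufficiently small $\varepsilon>0$, all $x$ in some neighbourhood of $y$ (depending on $\varepsilon$) satisfy
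\begin{equation}\label{index}
N(A_x,(-\varepsilon,\varepsilon))=\dim\ker A_y<\infty,\qquad N(A_x,(-\varepsilon,0))=j(x)-j(y).
\end{equation}
If $X=[a,b]$ and there is an index function, we say that the spectral flow exists and put $\sfl(A,[a,b])=j(a)-j(b)$.
\end{defi}

Two index functions differ by a locally constant function, so the spectral flow is well defined. Index functions pull back under continuous maps. The set of $x$ with $\ker A_x=\{0\}$ is open, and $j$ is locally constant on it. The next lemma is proved in Appendix \ref{app:sf}.

\begin{lemma}\label{lem:exist}
Let $X$ be a convex subset of a normed space, let the $H_x$ be closed subspaces of one Hilbert space, and let all $A_x$ be Fredholm. Suppose that $\varphi(A_x)$, extended by zero on $H_x^\perp$, is norm continuous in $x$ for every $\varphi\in C_c(-1,1)$. Then $A$ has an index function. For an interval $X$, the spectral flow is given by Phillips' formula.
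\end{lemma}

\subsection{Families of open sets}
We fix a ball $B=\{|x|<\rho\}\subset\R^n$ and equip $\cH=H^1_0(B,\R^k)$ with the scalar product $\int_B\langle\nabla u,\nabla v\rangle\,dx$. For open $\Omega\subset B$, let $H^1_0(\Omega)$ be the closure of $C^\infty_c(\Omega,\R^k)$ in $\cH$, and let $P_\Omega$ be the orthogonal projection onto it. The empty set is allowed. Note that $P_\Omega$ commutes with $J$.

We write $\Omega_j\to\Omega$ if $P_{\Omega_j}\to P_\Omega$ strongly. This does not depend on $k$ and is equivalent to Mosco's conditions \cite{Mosco}:
\begin{enumerate}
\item[(M1)] every $u\in H^1_0(\Omega)$ is the limit of a sequence $u_j\in H^1_0(\Omega_j)$;
\item[(M2)] if $u_j\in H^1_0(\Omega_j)$, then every weak limit of a subsequence lies in $H^1_0(\Omega)$.
\end{enumerate}
It is the $\gamma$-convergence of shape optimisation \cite{BB}. We call $f\in C^\infty(\R^n)$ \emph{admissible} if it has only finitely many critical points in $\overline B$, and none if $n=1$. Regular values always refer to $f|_{\overline B}$.

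\begin{lemma}\label{lem:cut}
If $f$ is admissible, $\Omega_j\to\Omega$ and $t_j\to t$, then $\Omega_j\cap\{f<t_j\}\to\Omega\cap\{f<t\}$.
\end{lemma}

\begin{proof}
It suffices to check (M1) for $u\in C^\infty_c(\Omega\cap\{f<t\})$. Choose $u_j\in H^1_0(\Omega_j)$ converging to $u$, and $\chi\in C_c^\infty(\{f<t\})$ equal to $1$ on the support of $u$. Then $\chi u_j\to u$, and $\chi u_j\in H^1_0(\Omega_j\cap\{f<t_j\})$ for large $j$.

A weak limit $u$ as in (M2) lies in $H^1_0(\Omega)$ and vanishes on $\{f>t\}$. We show that every such $u$ belongs to $H^1_0(\Omega\cap\{f<t\})$. By truncation we may assume that $u$ is bounded. For $n\geq2$ there are smooth $0\leq\eta_j\leq1$ vanishing near the critical points in $\overline B$, with $\eta_j\to1$ almost everywhere and $\|\nabla\eta_j\|_{L^2}\to0$. As $\eta_ju\to u$, we may also assume that $\nabla f\neq0$ on the support of $u$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\delta=\chi((t-f)/\delta)$. Then $\chi_\delta u\in H^1_0(\Omega\cap\{f<t\})$. Using $f$ as a local coordinate, the one-dimensional Poincar\'e inequality gives
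\begin{equation}\label{poincare}
\|u\|_{L^2(Z_\delta)}\leq C\delta\|u\|_{H^1(Z_\delta)},\qquad Z_\delta=\{t-2\delta<f<t\}.
\end{equation}
Hence $\|u-\chi_\delta u\|_{H^1}\leq C\|u\|_{H^1(Z_\delta)}\to0$.
\end{proof}

\subsection{The generalised Morse index and conjugate instants}
Let $S$ be a bounded measurable map from $B$ to the symmetric $k\times k$ matrices, and let $\cK_S$ be the compact selfadjoint operator on $\cH$ which represents $\int_B\langle Su,v\rangle\,dx$. We put
\[L^S_\Omega=-J+P_\Omega\cK_SP_\Omega,\qquad h_\Omega(u)=\langle L^S_\Omega u,u\rangle_{\cH}.\]
On $H^1_0(\Omega)$ this is the quadratic form of \eqref{bvp}. On the orthogonal complement, $L^S_\Omega$ is the invertible operator $-J$. Since $\cK_S$ is compact, $\Omega_j\to\Omega$ implies $L^S_{\Omega_j}\to L^S_\Omega$ in norm. So for a $\gamma$-continuous family, $h_t=h_{\Omega_t}$ is a continuous path of Fredholm quadratic forms, and $\sfl(h,[a,b])$ is the ordinary spectral flow of $L^S_{\Omega_t}$.

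By Lemma \ref{lem:exist}, the affine space of compact selfadjoint perturbations of $-J$ carries a unique index function $\iota$ with $\iota(-J)=0$. It is a relative Morse index (cf. \cite{FPR}). We define the \emph{generalised Morse index} by $\ind(\Omega,S)=\iota(L^S_\Omega)$. For $J=-I_k$ the number of negative eigenvalues is an index function, so $\ind$ is then the Morse index. For every $\gamma$-continuous family,
\begin{equation}\label{sfind}
\sfl(h,[a,b])=\ind(\Omega_a,S)-\ind(\Omega_b,S).
\end{equation}

Let $A_\Omega$ be the operator $J\Delta+S$ in $L^2(\Omega,\R^k)$ with domain $\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$. It is a bounded symmetric perturbation of a direct sum of Dirichlet Laplacians with signs, and hence selfadjoint with compact resolvent. Clearly $\ker(A_\Omega-\lambda)=\ker L^{S-\lambda}_\Omega$. We write $A_t=A_{\Omega_t}$ and call $t$ a \emph{conjugate instant} if $m(t)=\dim\ker A_t>0$.

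\begin{lemma}\label{lem:ind}
For $\lambda<\lambda'$,
\begin{equation}\label{shift}
\ind(\Omega,S-\lambda')-\ind(\Omega,S-\lambda)=N(A_\Omega,[\lambda,\lambda')).
\end{equation}
If $\Omega_t$ is $\gamma$-continuous, then $t\mapsto\ind(\Omega_t,S)$ is an index function for $A_t$.
\end{lemma}

\begin{proof}
The path $\lambda\mapsto L^{S-\lambda}_\Omega$ is affine, and on each kernel its derivative is the negative definite form $-\|u\|^2_{L^2}$. By analytic perturbation theory \cite[Ch. VII]{Kato}, the eigenvalues which vanish at $\lambda$ are positive just before and negative just after $\lambda$. Thus $\iota$ is left continuous along the path and increases by $\dim\ker(A_\Omega-\lambda)$ just after $\lambda$. This gives \eqref{shift}.

Fix $s$ and let $\varepsilon$ be so small that $A_s$ has no non-zero eigenvalue in $[-\varepsilon,\varepsilon]$. For $t$ near $s$ the operators $L^{S\pm\varepsilon}_{\Omega_t}$ are invertible, and $\ind(\Omega_t,S\pm\varepsilon)$ does not depend on $t$. By \eqref{shift}, $N(A_t,(-\varepsilon,\varepsilon))=m(s)$ and
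\[N(A_t,(-\varepsilon,0))=\ind(\Omega_t,S)-\ind(\Omega_s,S+\varepsilon)=\ind(\Omega_t,S)-\ind(\Omega_s,S).\qedhere\]
\end{proof}

\section{The Maslov index}\label{sect:maslov}
A scalar product on a symplectic Hilbert space $(\beta,\omega)$ is \emph{compatible} if $\omega(x,y)=\langle\cI x,y\rangle$ with $\cI^2=-I$. Given such a scalar product and Lagrangian subspaces $\ell,\mu$, there is a canonical selfadjoint operator $\Theta$ on $\mu$ with $\|\Theta\|\leq\pi/2$ and
\begin{equation}\label{angle}
\ell=\{\cos\Theta\,y+\cI\sin\Theta\,y:\ y\in\mu\}.
\end{equation}
We call it the \emph{angle operator}; its construction is recalled in Appendix \ref{app:maslov}. Note that $\ker\Theta=\ell\cap\mu$.

\begin{defi}\label{def:maslov}
For each $t\in[a,b]$, let $\ell_t,\mu_t$ be Lagrangian subspaces of a symplectic Hilbert space $\beta_t$ with a compatible scalar product. We say that the Maslov index exists if the angle operators $\Theta_t$ have an index function, and then we put
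\[\mu_{Mas}(\ell,\mu,[a,b])=\sfl(\Theta,[a,b]).\]
\end{defi}

For a continuous path of Fredholm pairs in a fixed space this is the usual Maslov index (Appendix \ref{app:maslov}).

Let $T$ be a closed, densely defined symmetric operator in a Hilbert space $H$. Its von Neumann quotient is $\beta=D(T^*)/D(T)$, with quotient map $\tau$ and
\[\omega(\tau u,\tau v)=\langle T^*u,v\rangle-\langle u,T^*v\rangle.\]
We write $\|u\|_T^2=\|u\|^2+\|T^*u\|^2$ and use the same symbol for the quotient norm. The form $\omega$ is symplectic and this norm is compatible \cite[\S3.1]{BF}. For a selfadjoint extension $A$ of $T$ we put
\[\mu=\tau(D(A)),\qquad \ell=\tau(\ker T^*).\]
The annihilator of $\mu$ is $\tau(D(A^*))$, so $\mu$ is Lagrangian.

\begin{lemma}\label{lem:lagr}
Suppose that for some $c>0$
\begin{equation}\label{lower}
\|Tu\|\geq c\|u\|,\qquad u\in D(T).
\end{equation}
Then $T^*$ has a linear right inverse $R$ with $\|Rg\|\leq c^{-1}\|g\|$, the space $\ell$ is Lagrangian, and $\tau$ restricts to isomorphisms $\ker T^*\to\ell$ and $\ker A\to\ell\cap\mu$.
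\end{lemma}

\begin{proof}
The range of $T$ is closed. If $\Pi$ is the orthogonal projection onto it, then $R=(T^{-1}\Pi)^*$ satisfies $\langle Rg,Tv\rangle=\langle g,v\rangle$ for $v\in D(T)$, so $T^*Rg=g$. The space $\ell$ is isotropic. If $\tau u$ annihilates it, then $T^*u\in(\ker T^*)^\perp=\im T$, say $T^*u=Tv$, and $\tau u=\tau(u-v)\in\ell$. The last assertion holds because $T$ is injective and $\tau^{-1}(\mu)=D(A)$.
\end{proof}

For open $\Omega\subset B$, let $T_\Omega$ be the closure of $J\Delta+S$ on $C^\infty_c(\Omega,\R^k)$. The pair $T_\Omega\subset A_\Omega$ gives spaces $\beta_\Omega,\ell_\Omega,\mu_\Omega$. Neither $\beta_\Omega$ nor $\omega$ depends on $S$. As in \cite{PW}, we use on $\beta_\Omega$ the compatible norm which belongs to $S=0$. It is equivalent to $\|\cdot\|_{T_\Omega}$ with constant $1+\|S\|_\infty$. The Maslov index of a family $\Omega_t$ is that of the pairs $\ell_t=\ell_{\Omega_t}$, $\mu_t=\mu_{\Omega_t}$.

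\begin{lemma}\label{lem:carleman}
All $T_\Omega$ satisfy \eqref{lower} with $c=\exp(-2\rho^2(1+\|S\|_\infty))$.
\end{lemma}

\begin{proof}
We use the standard Carleman argument with a linear weight. For $u\in C_c^\infty(B,\R^k)$, $\alpha>0$ and $v=e^{\alpha x_1}u$ we have $e^{\alpha x_1}\Delta u=(\Delta+\alpha^2)v-2\alpha\partial_1v$, and the two summands are orthogonal in $L^2$. Moreover, $\|v\|^2=-2\int x_1\langle v,\partial_1v\rangle\leq2\rho\|v\|\|\partial_1v\|$. Thus $\|e^{\alpha x_1}J\Delta u\|\geq(\alpha/\rho)\|v\|$. For $\alpha=\rho(1+\|S\|_\infty)$ we get $\|e^{\alpha x_1}(J\Delta+S)u\|\geq\|e^{\alpha x_1}u\|$, which implies the claim.
\end{proof}

\section{Main theorems}

\begin{theorem}\label{mainI}
Fix $J$, and let $\Omega_t$, $t\in[a,b]$, be open subsets of $B$.
\begin{enumerate}
\item[i)] If the family is $\gamma$-continuous, then for every bounded measurable symmetric $S$ the Maslov index exists and
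\[\sfl(h,[a,b])=\mu_{Mas}(\ell,\mu,[a,b])=\ind(\Omega_a,S)-\ind(\Omega_b,S).\]
\item[ii)] If it is not $\gamma$-continuous, then the Maslov index fails to exist for some smooth $S$.
\item[iii)] If it is increasing and not $\gamma$-continuous, then for some smooth $S$ there is a subinterval $[a',b']$ without conjugate instants such that $\ind(\Omega_{a'},S)\neq\ind(\Omega_{b'},S)$.
\end{enumerate}
\end{theorem}

Part i) contains \eqref{pw}, as we check in Section \ref{sect:proofI}. Part iii) shows that for increasing families no other way of counting conjugate instants can remove the continuity assumption.

Now let $\Omega_t=\Omega\cap\{f<t\}$, $t\in\R$, for an admissible $f$, and let $t$ be a regular value. Then $\Sigma_t=\Omega\cap\{f=t\}$ is a smooth part of $\partial\Omega_t$, and eigenfunctions of $A_t$ are $C^1$ up to $\Sigma_t$. Their outer normal derivatives are bounded by Lemma \ref{lem:barrier} below. Hence the \emph{crossing form}
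\[\Gamma_t(u,v)=\int_{\Sigma_t}\langle J\partial_\nu u,\partial_\nu v\rangle\,\frac{d\sigma}{|\nabla f|},\qquad u,v\in\ker(A_t-\lambda),\]
is defined, where $\sigma$ is the surface measure. We call a conjugate instant $t$ of the potential $S-\lambda$ \emph{regular} if it is a regular value and $\Gamma_t$ is non-degenerate. We write $\sgn$ for the signature.

\begin{theorem}\label{mainII}
Let $\Omega\subset B$ be open, $f$ admissible and $S$ bounded and measurable. For almost every $\lambda\in\R$, the conjugate instants of $S-\lambda$ are regular and finite in number, and
\[\ind(\Omega,S-\lambda)=-\sum_t\sgn\Gamma_t.\]
The same holds for every $\lambda$ such that all conjugate instants $t$ are regular and satisfy $\sigma(\partial\Omega\cap\{f=t\})=0$.
\end{theorem}

In the definite case no perturbation is needed. The classical monotonicity argument (cf. \cite{Smale}, \cite{Uhlenbeck}) gives Smale's formula for every bounded domain.

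\begin{cor}\label{cor:smale}
Let $J=-I_k$, let $\Omega\neq\emptyset$ be connected and put $b=\sup_\Omega f$. Then the Morse index of $A_\Omega$ is $\sum_{t<b}m(t)$.
\end{cor}

Theorem \ref{mainI} rests on the following comparison. It is classical that eigenvalues of an extension appear as poles of a Weyl function \cite{DM}, and eigenvalues of two extensions are compared by symplectic methods in \cite{BCLS}. What we need is an estimate that is uniform in the symmetric operator.

\begin{theorem}\label{mainIII}
Let $T$ satisfy \eqref{lower} and let $A$ be any selfadjoint extension of $T$. Let $\beta$ carry a compatible norm with $K^{-1}\|x\|_T\leq\|x\|\leq K\|x\|_T$, $K\geq1$, and put $C=3K^2(1+c^{-2})$. Then $\dim\ker\Theta=\dim\ker A$, and for both signs and $0<\varepsilon\leq1$,
\[N(\pm\Theta,(0,\varepsilon/C))\leq N(\pm A,(0,\varepsilon)),\qquad N(\pm A,(0,\varepsilon/C))\leq N(\pm\Theta,(0,\varepsilon)).\]
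For any family of such data with $c$ and $K$ independent of the parameter, $A$ and $\Theta$ have the same index functions. In particular, the spectral flow exists if and only if the Maslov index exists, and then they are equal.
\end{theorem}

No continuity in the parameter is assumed here. By Lemma \ref{lem:carleman}, the theorem applies to $J\Delta+S$ on any family of open subsets of $B$, with any selfadjoint boundary conditions.

We finally turn to systems on manifolds. Let $M$ be a connected non-compact Riemannian manifold without boundary and $E$ a Euclidean vector bundle over it. Let $\cL$ be a formally selfadjoint elliptic operator of order $2d$ on $E$ with smooth coefficients. Denote by $\fb$ the continuous extension of $\langle\cL u,v\rangle_{L^2}$ to compactly supported $H^d$ sections. We consider two conditions:
\begin{enumerate}
\item[(F)] $\fb$ is a Fredholm form on $H^d_0(\Omega,E)$ for every relatively compact open set $\Omega$;
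\item[(U)] $\cL u=0$ has no non-trivial solution with compact support.
\end{enumerate}
Let $T_\Omega$ be the closure of $\cL$ on $C_c^\infty(\Omega,E)$, and let $A_\Omega$ be $\cL$ on $\{u\in H^d_0(\Omega,E):\cL u\in L^2(\Omega,E)\}$. We give $\beta_\Omega$ the norm $\|\cdot\|_{T_\Omega}$. A family of open subsets of a fixed relatively compact set is \emph{$\gamma_d$-continuous} if (M1) and (M2) hold for $H^d_0$.

\begin{theorem}\label{mainIV}
Assume (F) and (U). Then every $A_\Omega$ is selfadjoint with compact resolvent, and there are unique integers $\ind(\Omega)$ with $\ind(\emptyset)=0$ such that for every $\gamma_d$-continuous family the spectral flow and the Maslov index exist and
\[\sfl(A,[a,b])=\mu_{Mas}(\ell,\mu,[a,b])=\ind(\Omega_a)-\ind(\Omega_b).\]
\end{theorem}

\begin{prop}\label{prop:split}
Condition (F) holds if each fibre has a decomposition $E_p=E^+_p\oplus E^-_p$ such that, for all $\xi\neq0$, the principal symbol at $(p,\xi)$ is a positive definite form on $E_p^+$ and a negative definite form on $E^-_p$. For second order systems of rank two this condition is also necessary.
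\end{prop}

No restriction is placed on the coupling of $E^+_p$ and $E^-_p$. We do not know an algebraic description of (F) in general.

\subsubsection*{Example I: Boundary spaces which do not form a bundle}
The family $\Omega_t=(0,1)\cup(2,2+t)\subset\R$, $t\in[0,1]$, is $\gamma$-continuous by Lemma \ref{lem:cut}. Theorem \ref{mainI} applies, although $\dim\beta_0=4k$ and $\dim\beta_t=8k$ for $t>0$.

\subsubsection*{Example II: Condition (F) cannot be omitted}
The operator $\cL=-\Delta+3\nabla\diverg$ on $\R^2$ is elliptic and formally selfadjoint, and it satisfies (U) by analyticity. The ellipses $\Omega_t=\{x^2+2y^2<t\}$, $t\in[0,1]$, form a $\gamma$-continuous family. For every $t>0$ the field $(t-x^2-2y^2,0)$ solves the Dirichlet problem, so $\ell_t\cap\mu_t\neq\{0\}$. Since $\beta_0=\{0\}$, the first condition in \eqref{index} cannot hold at $t=0$.

\section{Proofs}

\subsection{Proof of Theorem \ref{mainIII}}
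The kernels have equal dimensions by Lemma \ref{lem:lagr}. Let $\pi_0$ be the orthogonal projection of $\beta$ onto $\mu^\perp=\cI\mu$, and put $\pi_1=\cI(I-\pi_0)$ and $q(x)=\langle\pi_1x,\pi_0x\rangle$. Then
\[\omega(x,y)=\langle\pi_1x,\pi_0y\rangle-\langle\pi_0x,\pi_1y\rangle,\qquad |q(x)|\leq\tfrac12\|x\|^2.\]
Fix a sign, and consider for $s>0$ the quadratic forms
\[F_s(w)=\pm\langle Aw,w\rangle-s\|Aw\|^2\ \text{ on }D(A),\qquad G_s(x)=\pm q(x)-s\|\pi_0x\|^2\ \text{ on }\ell.\]
Let $n_+$ denote the supremum of the dimensions of subspaces on which a form is positive definite. In the parametrisation \eqref{angle}, $G_s$ is the form of the operator $\pm\sin\Theta\cos\Theta-s\sin^2\Theta$. The spectral theorem therefore gives
\begin{equation}\label{nplus}
n_+(F_s)=N(\pm A,(0,1/s)),\qquad n_+(G_s)=N(\pm\Theta,(0,\arctan(1/s))).
\end{equation}

Let $u\in\ker T^*$ and $w\in D(A)$ be arbitrary, and put $z=w-u$, $x=\tau u$ and $y=\tau z$. Then $T^*z=Aw$, and $\pi_0y=-\pi_0x$ because $x+y\in\mu$. We compute $\omega(\tau w,\tau z)$ in two ways:
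\[\langle T^*z,z\rangle-\langle w,Aw\rangle=\omega(x+y,y)=\langle\pi_1(x+y),\pi_0y\rangle=q(y)-q(x).\]
As $\|y\|\leq K\|z\|_T$, it follows that
\begin{equation}\label{key}
|q(x)-\langle Aw,w\rangle|\leq|q(y)|+\tfrac12\|z\|_T^2\leq K^2\|z\|^2_T.
\end{equation}
We put $\kappa=K^2(1+c^{-2})$ and use \eqref{key} for two choices of $z$.

First let $x\in\ell$ be given, and let $u\in\ker T^*$ be its unique preimage. Let $z$ be the preimage of $y=-\pi_0x$ of least graph norm, so that $\|z\|_T\leq K\|\pi_0x\|$. Then $w=u+z$ lies in $D(A)$ and depends linearly on $x$. We have $q(y)=0$ and $\|Aw\|\leq\|z\|_T$, so the first inequality in \eqref{key} gives
\[F_s(w)\geq G_{\kappa(s+1)}(x).\]

Next let $w\in D(A)$ be given, and put $z=RAw$ with $R$ from Lemma \ref{lem:lagr}. Then $u=w-z\in\ker T^*$, and $x=\tau u$ depends linearly on $w$. We have $\|\pi_0x\|^2\leq K^2\|z\|_T^2\leq\kappa\|Aw\|^2$, so \eqref{key} gives
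\[G_s(x)\geq F_{\kappa(s+1)}(w).\]

Each of these linear maps is injective on any subspace where the right hand side is positive definite. Hence $n_+(G_{\kappa(s+1)})\leq n_+(F_s)$ and $n_+(F_{\kappa(s+1)})\leq n_+(G_s)$. Take $s=1/\varepsilon$. The asserted inequalities follow from \eqref{nplus}, since $s+1\leq2s$ and $2r/3\leq\arctan r\leq r$ for $0\leq r\leq1$.

Finally, let $j$ be an index function for a family $A_t$. Fix $t_0$ and a small $\varepsilon$. For $t$ near $t_0$, \eqref{index} holds both with $\varepsilon/C$ and with $C\varepsilon$, so $A_t$ has no spectrum in $\varepsilon/C\leq|\lambda|<C\varepsilon$. Thus the outer terms in
\[N(\pm A_t,(0,\varepsilon/C))\leq N(\pm\Theta_t,(0,\varepsilon))\leq N(\pm A_t,(0,C\varepsilon))\]
are equal. As the kernels have equal dimensions, \eqref{index} holds for $\Theta$ with the same $j$. The argument is symmetric in $A$ and $\Theta$.\qed

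\subsection{Proof of Theorem \ref{mainI}}\label{sect:proofI}
By Lemma \ref{lem:carleman}, Theorem \ref{mainIII} applies to every family of open subsets of $B$, with $K=1+\|S\|_\infty$. Part i) now follows from Lemma \ref{lem:ind} and \eqref{sfind}.

Let us check that it contains \eqref{pw}. The family $r\Omega$, completed by the empty set at $r=0$, is $\gamma$-continuous. Indeed, dilations act strongly continuously on $H^1(\R^n)$, and weak limits vanish as $r\to0$. The forms in \cite{PW} are rescaled to $H^1_0(\Omega)$. Extended by $-J$, they give a path of compact perturbations of $-J$ from $-J$ to $L^S_\Omega$, so their spectral flow is also $-\ind(\Omega,S)$. The map $u\mapsto r^{(n-2)/2}u(r\,\cdot)$ induces a symplectic isomorphism $\beta_{r\Omega}\to\beta_\Omega$ which takes our Lagrangian subspaces to those of \cite{PW}. It distorts the norms by a bounded factor for $r\geq r^*>0$, and by Theorem \ref{mainIII} this does not change the Maslov index. If $r^*$ is small, there are no conjugate instants in $[0,r^*]$.

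For ii) and iii) we use scalar functions. Let $e_1(\Omega,W)\leq e_2(\Omega,W)\leq\ldots$ be the Dirichlet eigenvalues of $-\Delta+W$, with $e_i(\emptyset,W)=+\infty$. The duality between potentials and densities in the next proof is borrowed from Lieb \cite{Lieb}.

\begin{lemma}\label{lem:lieb}
If $e_1(\Omega_j,W)\to e_1(\Omega,W)$ for all $W\in C^\infty(\overline B)$, then $\Omega_j\to\Omega$.
\end{lemma}

\begin{proof}
The set $\mathcal D(\Omega)=\{u^2:u\in H^1_0(\Omega,\R),\ \|\nabla u\|_{L^2}\leq1\}$ is compact in $L^1(B)$ by Rellich's theorem. It is convex, because $w=(\theta u^2+(1-\theta)v^2)^{1/2}$ lies in $H^1_0(\Omega,\R)$ and satisfies $|\nabla w|^2\leq\theta|\nabla u|^2+(1-\theta)|\nabla v|^2$.

Let $p_\Omega(W)=\max_{g\in\mathcal D(\Omega)}\int Wg\geq0$ be its support function. For $\alpha>0$, the numbers $\alpha-p_\Omega(W)$ and $e_1(\Omega,-W/\alpha)$ have the same sign. Hence $p_{\Omega_j}(W)\to p_\Omega(W)$. All $\mathcal D(\Omega_j)$ lie in the compact set $\mathcal D(B)$, so every subsequence has a further subsequence converging in the Hausdorff metric. The limit is compact and convex, and has the support function $p_\Omega$ on $C^\infty(\overline B)$. By the Hahn-Banach theorem for the weak topology defined by $C^\infty(\overline B)$, it equals $\mathcal D(\Omega)$. Thus $\mathcal D(\Omega_j)\to\mathcal D(\Omega)$.

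It suffices to prove (M1) for $u\geq0$ with $\|\nabla u\|=1$. There are $0\leq u_j\in H^1_0(\Omega_j,\R)$ with $\|\nabla u_j\|\leq1$ and $u_j^2\to u^2$ in $L^1$. Since $|u_j-u|^2\leq|u_j^2-u^2|$, we have $u_j\to u$ in $L^2$ and weakly in $H^1$. The convergence is strong because $\|\nabla u_j\|\leq\|\nabla u\|$.

For (M2) we may assume $\|\nabla u_j\|\leq1$ and $u_j\rightharpoonup u$. Then $(u_j^\pm)^2\to(u^\pm)^2$ in $L^1$, so $(u^\pm)^2\in\mathcal D(\Omega)$. Hence $u^\pm$ are absolute values of elements of $H^1_0(\Omega,\R)$, and $u\in H^1_0(\Omega,\R)$.
\end{proof}

Suppose that the family is not $\gamma$-continuous at $s$. By the lemma there are a smooth $W$ and $t_j\to s$ such that $e_1(\Omega_{t_j},W)\to e^*\in(-\infty,\infty]$ with $e^*\neq e_1(\Omega_s,W)$. Put
\[S_\lambda=\diag(-J_{11}(W-\lambda),0,\ldots,0).\]
For this potential, $A_t$ is the direct sum of $-J_{11}(-\Delta+W-\lambda)$ and an operator whose spectrum has distance at least $e_1(B,0)$ from zero.

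Take $\lambda=\min\{e^*,e_1(\Omega_s,W)\}$. If $\lambda=e^*$, then $A_s$ is injective while the $A_{t_j}$ have eigenvalues tending to zero. Otherwise $A_s$ has a kernel while the spectra of the $A_{t_j}$ eventually stay away from zero. In both cases \eqref{index} fails for $A$. By Theorem \ref{mainIII} the Maslov index does not exist, which proves ii).

If the family is increasing, the functions $e_i(\Omega_t,W)$ are monotone, and $e_1$ has a jump on one side of $s$. Let $e_i^*$ be the limits from that side. Choose $\lambda$ strictly between $e^*_1$ and $e_1(\Omega_s,W)$ and different from all $e_i^*$ and $e_i(\Omega_s,W)$. Since $e_i(\Omega_t,W)\geq e_i(B,W)\to\infty$, a short closed interval with endpoint $s$ on that side contains no conjugate instant of $S_\lambda$. The number $\#\{i:e_i(\Omega_t,W)<\lambda\}$ is zero at one of its ends and positive at the other.

For compact selfadjoint perturbations $L$ of the identity, $N(L,(-\infty,0))$ is an index function for $L$, and $-N(L,(-\infty,0])$ is one for $-L$. Hence on this interval $\ind(\Omega_t,S_\lambda)=-J_{11}\#\{i:e_i(\Omega_t,W)<\lambda\}$, and iii) follows.\qed

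\subsection{Proof of Theorem \ref{mainII} and Corollary \ref{cor:smale}}
The family $\Omega_t=\Omega\cap\{f<t\}$ is $\gamma$-continuous by Lemma \ref{lem:cut}. For $i\in\mathbb Z$ we put
\[\lambda_i(t)=\inf\{\lambda:\ind(\Omega_t,S-\lambda)\geq i\}\in[-\infty,\infty].\]
By \eqref{shift}, the finite $\lambda_i(t)$ are the eigenvalues of $A_t$, in increasing order and with multiplicity, and
\begin{equation}\label{label}
\ind(\Omega_t,S-\lambda)\geq i\iff\lambda_i(t)<\lambda.
\end{equation}
If $\lambda$ is not an eigenvalue of $A_s$, then $\ind(\Omega_t,S-\lambda)$ is constant near $s$. So each $\lambda_i$ is continuous.

\begin{lemma}\label{lem:barrier}
Let $I$ be a compact interval of regular values and $\Lambda>0$. There is $C$ such that $|u|\leq C(t-f)$ on $\Omega_t$ whenever $t\in I$, $A_tu=\lambda u$, $|\lambda|\leq\Lambda$ and $\|u\|_{L^2}=1$.
\end{lemma}

\begin{proof}
Let $G_U$ be the inverse of the scalar Dirichlet operator $-\Delta$ on $U$. As $|\Delta u|\leq C|u|$, the weak maximum principle gives $|u|\leq CG_{\Omega_t}|u|\leq CG_B|u|$. The operator $G_B$ maps $L^p$ to $L^q$ if $1/p-1/q<2/n$, so finitely many iterations give $|u|\leq C$. Hence $|u|\leq Cw$, where $w=G_{\Omega_t}1\leq G_B1$.

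Choose $\eta>0$ such that the closed $\eta$-neighbourhood of $I$ consists of regular values. For $\psi=1-e^{\alpha(f-t)}$ we have
\[-\Delta\psi=e^{\alpha(f-t)}(\alpha^2|\nabla f|^2+\alpha\Delta f).\]
We can therefore choose first $\alpha$ and then $C'$, independently of $t\in I$, such that $-C'\Delta\psi\geq1$ on $B\cap\{t-\eta\leq f\leq t\}$ and $C'\psi\geq G_B1$ on $B\cap\{f\leq t-\eta\}$. Since $\psi\geq0$ on $\Omega_t$, the function $\varphi=(w-C'\psi)^+$ lies in $H^1_0(\Omega_t,\R)$. It vanishes where $f\leq t-\eta$, so
\[\int_{\Omega_t}|\nabla\varphi|^2=\int_{\Omega_t}(1+C'\Delta\psi)\varphi\leq0.\]
Thus $w\leq C'\psi\leq C'\alpha(t-f)$.
\end{proof}

The next lemma is a version of Hadamard's variational formula. For the relation of that formula to Maslov crossing forms, see \cite{LSv}.

\begin{lemma}\label{lem:hadamard}
Each $\lambda_i$ is locally Lipschitz on the set of regular values at which it is finite. Let $s$ be a regular value and $\lambda$ an eigenvalue of $A_s$. Then the functions $\lambda_i$ with $\lambda_i(s)=\lambda$ have right derivatives at $s$, and these are the eigenvalues of $\Gamma_s$ with respect to the $L^2$ scalar product. The same holds for the left derivatives if $\sigma(\partial\Omega\cap\{f=s\})=0$.
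\end{lemma}

\begin{proof}
We work in a compact interval of regular values. Let $r<t$, and let $A_ru=\lambda u$ and $A_tv=\lambda'v$ for normalised $u,v$ and bounded $\lambda,\lambda'$. By Lemma \ref{lem:barrier}, $|\partial_\nu u|\leq C$ and $|v|\leq C(t-r)$ on $\Sigma_r$. Inside $\Omega$ the boundary of $\Omega_r$ is the smooth hypersurface $\Sigma_r$. So for $\varphi\in C^\infty_c(\Omega,\R^k)$, Green's formula gives
\[\int_\Omega\big(-\langle J\nabla u,\nabla\varphi\rangle+\langle Su,\varphi\rangle\big)dx=\lambda\langle u,\varphi\rangle_{L^2}-\int_{\Sigma_r}\langle J\partial_\nu u,\varphi\rangle\,d\sigma.\]
The trace map $H^1(\R^n)\to L^2(\overline B\cap\{f=r\})$ is bounded, so the identity extends to $\varphi=v$. As $u\in H^1_0(\Omega_t)$, the left hand side is then $\lambda'\langle u,v\rangle_{L^2}$. Hence
\begin{equation}\label{green}
\frac{\lambda'-\lambda}{t-r}\,\langle u,v\rangle_{L^2}=-\int_{\Sigma_r}\Big\langle J\partial_\nu u,\frac{v}{t-r}\Big\rangle\,d\sigma.
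\end{equation}
The integrand and $\sigma(\Sigma_r)$ are uniformly bounded.

Let $t_j\to s$ from one side. For the indices $i$ with $\lambda_i(s)=\lambda$, choose orthonormal eigenfunctions $v^i_j$ of $A_{t_j}$ for $\lambda_i(t_j)$. They are bounded in $\cH$. By (M1), (M2) and Rellich's theorem, a subsequence converges in $L^2$ to an orthonormal basis $u^i$ of $\ker(A_s-\lambda)$. Put $q^i_j=(\lambda_i(t_j)-\lambda)/(t_j-s)$. By \eqref{green}, $|q^i_j\langle v^i_j,u^i\rangle|\leq C$. Thus the Dini derivatives of the continuous function $\lambda_i$ are locally uniformly bounded, and $\lambda_i$ is locally Lipschitz.

Near a point of $\Sigma_s$ we use $f$ as a coordinate and translate $v^i_j$ by $s-t_j$ in that coordinate. The translates vanish on $\{f=s\}$. Since $v^i_j$ and $\Delta v^i_j$ are uniformly bounded on $\Omega_{t_j}$, the local boundary estimate \cite[Cor. 8.36]{GT} bounds the translates in $C^{1,1/2}$. So they converge to $u^i$ in $C^1$ up to $\{f=s\}$.

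If $t_j>s$, it follows that $v^i_j/(t_j-s)\to-\partial_\nu u^i/|\nabla f|$ at every point of $\Sigma_s$. Dominated convergence in \eqref{green} yields
\begin{equation}\label{limit}
q^i_j\,\langle v^i_j,u^l\rangle_{L^2}\to\Gamma_s(u^i,u^l).
\end{equation}
If $t_j<s$, we use \eqref{green} with $r=t_j$ and $t=s$, and move the integral to a compact part of $\{f=s\}$ by the flow of $\nabla f/|\nabla f|^2$. The integrands, extended by zero, converge to $\langle J\partial_\nu u^i,\partial_\nu u^l\rangle/|\nabla f|$ at points of $\Omega$. They vanish eventually at points outside $\overline\Omega$. Thus \eqref{limit} holds again if $\sigma(\partial\Omega\cap\{f=s\})=0$.

For $l=i$, \eqref{limit} gives $q^i_j\to\Gamma_s(u^i,u^i)$, and for $l\neq i$ it then gives $\Gamma_s(u^i,u^l)=0$. So the limits are the eigenvalues of $\Gamma_s$. As $q^i_j$ is monotone in $i$, they do not depend on the subsequence.
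\end{proof}

A locally Lipschitz function of one variable maps the set where its derivative vanishes or does not exist to a null set. There are countably many $\lambda_i$ and finitely many critical values. Hence almost every $\lambda$ has the following property: if $\lambda_i(s)=\lambda$, then $s$ is a regular value and $\lambda_i'(s)$ exists and is non-zero.

Fix such a $\lambda$, or one as in the last sentence of Theorem \ref{mainII}, and let $s$ be a conjugate instant of $S-\lambda$. By Lemma \ref{lem:hadamard}, $\Gamma_s$ is non-degenerate, and both the left and the right derivatives of the $\lambda_i$ passing through $\lambda$ are its eigenvalues. The other $\lambda_i$ stay away from $\lambda$ near $s$, as they are continuous and ordered. Thus $s$ is an isolated conjugate instant. By \eqref{label}, $\ind(\Omega_t,S-\lambda)-\ind(\Omega_s,S-\lambda)$ equals $n_+(\Gamma_s)$ just before $s$ and $n_+(-\Gamma_s)$ just after $s$. So the index changes by $-\sgn\Gamma_s$.

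The set of conjugate instants is closed. It is bounded because $\Sigma_t=\emptyset$ for large $|t|$. Hence it is finite, and summation proves Theorem \ref{mainII}.\qed

\begin{proof}[Proof of Corollary \ref{cor:smale}]
Now the $\lambda_i$, $i\geq1$, are the min-max eigenvalues. They are continuous and non-increasing, and equal $+\infty$ for very negative $t$. By continuity, the $\lambda_i(b)$ are the eigenvalues of $A_\Omega$. So it suffices to exclude that $\lambda_i(s)=\lambda_i(t)=0$ with $s<t$ and $s<b$.

In that case choose $u\neq0$ in the span of the first $i$ eigenfunctions on $\Omega_s$, orthogonal to the first $i-1$ eigenfunctions on $\Omega_t$. Its Rayleigh quotient is both $\leq0$ and $\geq0$, and so $u\in\ker A_t$. Let $U$ be a component of $\Omega_t$ on which $u\not\equiv0$. We have $|\Delta u|\leq C|u|$ on $U$, and $u=0$ on $\{f>s\}$. By unique continuation \cite{Aronszajn}, $f\leq s$ on $U$. Then $U$ is open and closed in $\Omega$, so $U=\Omega$ and $b\leq s$. This is a contradiction.
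\end{proof}

\subsection{Proof of Theorem \ref{mainIV} and Proposition \ref{prop:split}}
We define the Sobolev norms $\|\cdot\|_j$ by a connection, and put
\[\|\cL u\|_{-d,\Omega}=\sup\{\fb(u,v):v\in H^d_0(\Omega),\ \|v\|_d\leq1\}.\]
In this section $B$ is any relatively compact open subset of $M$. We first show that (F) is automatically uniform in the domain.

\begin{lemma}\label{lem:uniform}
Condition (F) is equivalent to each of the following.
\begin{enumerate}
\item[i)] Every $p\in M$ has a neighbourhood $U$ and a constant $C$ such that $\|u\|_d\leq C\|\cL u\|_{-d,\Omega}$ for all open $\Omega\subset U$ and $u\in H^d_0(\Omega)$.
\item[ii)] For every $B$ there is $C$ such that $\|u\|_d\leq C(\|\cL u\|_{-d,\Omega}+\|u\|_0)$ for all open $\Omega\subset B$ and $u\in H^d_0(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that i) fails at $p$. Choose a chart centred at $p$ over which $E$ is trivial. For large $j$ there are open $\Omega_j\subset\{|x|<2^{-j-2}\}$ and $u_j\in H^d_0(\Omega_j)$ with $\|u_j\|_d=1$ and $\|\cL u_j\|_{-d,\Omega_j}\to0$. Translate $\Omega_j$ and $u_j$ by $(2^{-j},0,\ldots,0)$. The coefficients of $\fb$ and of the norms are continuous, so the translates satisfy $\|\tilde u_j\|_d\to1$ and $\|\cL\tilde u_j\|_{-d,\tilde\Omega_j}\to0$.

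The sets $\tilde\Omega_j$ are disjoint. If $\Omega$ is their union, then $H^d_0(\Omega)$ is the orthogonal sum of the spaces $H^d_0(\tilde\Omega_j)$, which are also $\fb$-orthogonal. Hence the $\tilde u_j$ are orthogonal and $\|\cL\tilde u_j\|_{-d,\Omega}\to0$. So $\fb$ is not Fredholm on $H^d_0(\Omega)$. This shows that (F) implies i).

Assume i), and let $\chi\in C_c^\infty(U)$ belong to a finite partition of unity on $\overline B$ subordinate to such neighbourhoods. For $u\in H^d_0(\Omega)$ we have $\chi u\in H^d_0(\Omega\cap U)$. The commutator $[\cL,\chi]$ has order $2d-1$, so $|\fb(\chi u,v)-\fb(u,\chi v)|\leq C\|u\|_{d-1}\|v\|_d$. Therefore
\[\|\chi u\|_d\leq C(\|\cL u\|_{-d,\Omega}+\|u\|_{d-1}).\]
Summing and using $\|u\|_{d-1}\leq\varepsilon\|u\|_d+C_\varepsilon\|u\|_0$ on $H^d_0(B)$, we obtain ii).

Finally, ii) and Rellich's theorem show that the selfadjoint operator representing $\fb$ on $H^d_0(\Omega)$ has closed range and finite dimensional kernel. This is (F).
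\end{proof}

\begin{proof}[Proof of Theorem \ref{mainIV}]
The forms $\fb\pm i\langle\cdot,\cdot\rangle_{L^2}$ on the complexification of $H^d_0(\Omega)$ are Fredholm of index zero by (F). Taking imaginary parts shows that they are injective, and hence invertible. So $A_\Omega\pm i$ are surjective, and $A_\Omega$ is selfadjoint with compact resolvent. Let $R_\Omega$ be $(A_\Omega-i)^{-1}$, extended by zero to $L^2(B)$.

Suppose that $\Omega_j\to\Omega$ in the sense of $H^d_0$ and that $g_j\rightharpoonup g$ in $L^2(B)$. The sections $u_j=R_{\Omega_j}g_j$ satisfy $\|u_j\|_0\leq\|g_j\|_0$ and
\[\fb(u_j,v)-i\langle u_j,v\rangle=\langle g_j,v\rangle,\qquad v\in H^d_0(\Omega_j).\]
By Lemma \ref{lem:uniform} they are bounded in $H^d_0(B)$. By (M1) and (M2), every weak limit point is $R_\Omega g$. Thus $R_{\Omega_j}g_j\to R_\Omega g$ in $L^2$. As $R_\Omega$ is compact, this implies $\|R_{\Omega_j}-R_\Omega\|\to0$. By the Stone-Weierstrass theorem, $\varphi(A_{\Omega_j})\to\varphi(A_\Omega)$ in norm for all $\varphi\in C_c(\R)$. So Lemma \ref{lem:exist} applies to $\gamma_d$-continuous families over intervals and rectangles.

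A connected non-compact manifold carries a smooth function $f$ without critical points \cite{Hirsch}. For this $f$, Lemma \ref{lem:cut} holds for $H^d_0$ with the same proof. The truncation and the functions $\eta_j$ are not needed, and \eqref{poincare} is iterated to $\|\nabla^lu\|_{L^2(Z_\delta)}\leq C\delta^{d-l}\|u\|_{H^d(Z_\delta)}$ for $0\leq l\leq d$. We define $\ind(\Omega)$ as minus the spectral flow of $r\mapsto A_{\Omega\cap\{f<r\}}$ over an interval containing $f(\overline\Omega)$ in its interior.

If $\Omega_t\subset B$ is $\gamma_d$-continuous, then so is $(t,r)\mapsto\Omega_t\cap\{f<r\}$ on $[a,b]\times[r_0,r_1]$, where $r_0<f<r_1$ on $\overline B$. Let $j$ be an index function on this rectangle. It is constant on the edge $r=r_0$, where the sets are empty, and we normalise it to vanish there. Then $j(t,r_1)=\ind(\Omega_t)$, so $\ind(\Omega_t)$ is an index function for $A_{\Omega_t}$. The integers $\ind(\Omega)$ are unique because every $\Omega$ is joined to $\emptyset$.

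It remains to verify \eqref{lower} on $C^\infty_c(B,E)$, since Theorem \ref{mainIII} then applies with $K=1$. If it fails, there are $u_j\in C_c^\infty(B,E)$ with $\|u_j\|_0=1$ and $\|\cL u_j\|_0\to0$. They are bounded in $H^{2d}$ by the interior elliptic estimate. A subsequence converges in $L^2$ to a non-trivial solution on $M$ supported in $\overline B$, contrary to (U).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We work in a chart and an orthonormal trivialisation near $p$. Let $a(\xi)$ be the principal symbol at $p$, normalised so that $-\Delta$ has the symbol $|\xi|^2$. It is a real symmetric matrix.

For sufficiency we change the sign of the test function, a device known as $T$-coercivity \cite{BCZ}. Let $Q=\pm I$ on $E^\pm_p$. Then
\[\langle a(\xi)e,Qe\rangle=\langle a(\xi)e^+,e^+\rangle-\langle a(\xi)e^-,e^-\rangle\geq c|\xi|^{2d}|e|^2.\]
By Plancherel's theorem, the continuity of the coefficients and Poincar\'e's inequality, $\fb(u,Qu)\geq c'\|u\|_d^2$ for $u$ supported near $p$. Since $Q$ preserves every $H^d_0(\Omega)$, Lemma \ref{lem:uniform} i) holds.

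Conversely, assume (F), $d=1$ and rank two. Write $a(\xi)=\sum a_{ij}\xi_i\xi_j$ with $a_{ij}=a_{ji}$, and put $\cL_0=-\sum a_{ij}\partial_i\partial_j$. Rescaling in Lemma \ref{lem:uniform} i) shows that
\[\|\nabla u\|\leq C\sup\{\langle\cL_0u,v\rangle:v\in H^1_0(\Omega),\ \|\nabla v\|\leq1\},\qquad u\in H^1_0(\Omega),\]
for all bounded open $\Omega\subset\R^n$. We test this on ellipsoids (cf. \cite{Ericksen}). Let $X$ be positive definite with $\tr X=1$, and put $w=1-\langle Xx,x\rangle$, $\Omega=\{w>0\}$ and $a[X]=\sum a_{ij}X_{ij}$. Then $\cL_0(we)=-\Delta(w\,a[X]e)$ for $e\in\R^2$, and hence $|e|\leq C|a[X]e|$.

So the compact convex set $\mathcal C=\{a[X]:X\geq0,\ \tr X=1\}$ consists of invertible matrices, all of the same signature. It contains $a(\xi)$ for $|\xi|=1$. If these matrices are definite, we are done. Otherwise we separate $\mathcal C$ from the two cones of semidefinite matrices, and obtain $Y,Z\geq0$ with $\tr(aY)>0>\tr(aZ)$ for all $a\in\mathcal C$. Let $r\geq0$ be maximal with $Y-rZ\geq0$. This $2\times2$ matrix is singular, so it equals $ee^T$ for some $e$, and $\langle ae,e\rangle=\tr(a(Y-rZ))>0$ on $\mathcal C$. Exchanging $Y$ and $Z$ gives $e'$ with $\langle ae',e'\rangle<0$ on $\mathcal C$. We take $E^+_p=\R e$ and $E^-_p=\R e'$.
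\end{proof}

\section{Bifurcation}
We return to subsets of the ball $B\subset\R^n$ and consider
\begin{equation}\label{nonlin}
J\Delta u+V(x,u)=0\ \text{ in }\Omega_t,\qquad u\in H^1_0(\Omega_t).
\end{equation}
Here $V=\nabla_\xi G$ for some $G\in C^2(\overline B\times\R^k)$, and $V(x,0)=0$. If $n\geq2$, we assume $|D_\xi V(x,\xi)|\leq C(1+|\xi|^{\alpha-1})$ for some $\alpha\geq1$, with $\alpha\leq\frac{n+2}{n-2}$ if $n\geq3$. We put $S(x)=D_\xi V(x,0)$. We call $s$ a \emph{bifurcation instant} if there are $t_j\to s$ and non-zero weak solutions $u_j$ of \eqref{nonlin} on $\Omega_{t_j}$ with $u_j\to0$ in $\cH$. Bifurcation under radial shrinking of smooth star-shaped domains was studied in \cite{PW} and \cite{JMW}.

\begin{theorem}\label{thm:bif}
Let $\Omega_t$, $t\in[a,b]$, be $\gamma$-continuous. Every bifurcation instant is conjugate. If $a$ and $b$ are not conjugate and $\mu_{Mas}(\ell,\mu,[a,b])\neq0$, then $(a,b)$ contains a bifurcation instant.
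\end{theorem}

\begin{proof}
We use the following theorem of Pejsachowicz and Waterstraat \cite{PejW}, which extends \cite{FPR}. Let $\psi_t$ be $C^2$ functionals on a separable Hilbert space which, together with their first two derivatives, are continuous in $(t,u)$. Suppose that $0$ is a critical point of each $\psi_t$, with a Fredholm Hessian which is invertible for $t=a,b$. If the spectral flow of these Hessians is non-zero, then non-zero critical points accumulate at $(s,0)$ for some $s\in(a,b)$.

The functional $\Phi(u)=\int_BG(x,u)\,dx$ is $C^2$ on $\cH$. Its Hessian $\Phi''(u)$ represents multiplication by $D_\xi V(x,u)$, which lies in $L^{n/2}$ if $n\geq3$, in $L^2$ if $n=2$, and in $L^\infty$ if $n=1$. Approximation by bounded functions shows that $\Phi''(u)$ is compact. With $P_t=P_{\Omega_t}$ we put
\[\psi_t(u)=-\tfrac12\langle Ju,u\rangle_{\cH}+\Phi(P_tu).\]
The gradient $-Ju+P_t\nabla\Phi(P_tu)$ is continuous in $(t,u)$. Its zeros lie in $H^1_0(\Omega_t)$ and are exactly the weak solutions of \eqref{nonlin}. The Hessian $-J+P_t\Phi''(P_tu)P_t$ is norm continuous in $(t,u)$, because $\Phi''$ is continuous with compact values. At $u=0$ it equals $L^S_{\Omega_t}$.

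The first assertion now follows from the implicit function theorem. The second follows from the quoted theorem and Theorem \ref{mainI}.
\end{proof}

In particular, if $A_\Omega$ is injective and $\ind(\Omega,S)\neq0$, then bifurcation occurs along every $\gamma$-continuous path from $\emptyset$ to $\Omega$. In the setting of Corollary \ref{cor:smale}, each conjugate instant $t<b$ is isolated, and the index increases by $m(t)$ across it. This gives the following.

\begin{cor}
Let $J=-I_k$, let $\Omega\subset B$ be any domain and let $f$ be admissible. For the family $\Omega\cap\{f<t\}$, an instant $t<\sup_\Omega f$ is a bifurcation instant if and only if it is conjugate.
\end{cor}

\section*{Appendix}
\appendix

\section{Spectral flow and index functions}\label{app:sf}
We prove Lemma \ref{lem:exist}. Suppose that $\lambda\in(-1,1)$ is not in the spectrum of $A_y$. Choose $\varphi$ equal to $1$ near $\lambda$ and to $0$ on that spectrum. Then $\|\varphi(A_x)\|<1$ near $y$, so a fixed neighbourhood of $\lambda$ misses the spectrum of $A_x$. Consequently, the spectral projection of an interval between two such points is a fixed continuous function of $A_x$ for $x$ near $y$, and its rank is locally constant.

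Choose $0<\Lambda<1$ such that $A_y$ has no non-zero spectrum in $[-\Lambda,\Lambda]$. On an open neighbourhood $U$ of $y$, the points $\pm\Lambda$ are not in the spectrum and $N(A_x,(-\Lambda,\Lambda))$ is constant and finite. For $z\in U$ and small $\varepsilon$, the numbers $N(A_x,(-\varepsilon,\varepsilon))$ and $N(A_x,(-\Lambda,-\varepsilon])$ are constant near $z$. Hence $N(A_x,(-\Lambda,0))$ is an index function on $U$. The germs of local index functions form a covering of $X$, which is trivial as $X$ is convex. A section is an index function $j$ on $X$.

For $X=[a,b]$, choose a partition such that each $[t_{i-1},t_i]$ lies in one of the sets $U$, with level $\Lambda_i$. Then
\[j(a)-j(b)=\sum_i\big(N(A_{t_i},[0,\Lambda_i])-N(A_{t_{i-1}},[0,\Lambda_i])\big),\]
which is Phillips' formula \cite{Phillips}.\qed

\section{The Maslov index and the angle operator}\label{app:maslov}
We regard $\beta$ as a complex Hilbert space in which $i$ acts as $\cI$. The orthogonal reflections $r_\ell$ and $r_\mu$ in the two Lagrangian subspaces are antiunitary involutions, so $W=r_\ell r_\mu$ is unitary. Put $\Theta=\frac12\arg W$, where $\arg$ has values in $(-\pi,\pi]$.

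Since $r_\mu Wr_\mu=W^{-1}$ and $r_\mu$ is antilinear, $r_\mu$ commutes with all real valued bounded Borel functions of $W$. Hence $\Theta$ preserves $\mu$, and its restriction to $\mu$ is the angle operator. Moreover,
\[e^{\cI\Theta}r_\mu e^{-\cI\Theta}=e^{2\cI\Theta}r_\mu=r_\ell.\]
So $\ell=e^{\cI\Theta}\mu$, which is \eqref{angle}. The projection $\ell\to\mu^\perp$ corresponds to $\cI\sin\Theta$. Therefore $(\ell,\mu)$ is a Fredholm pair exactly if $\Theta$ is Fredholm.

For a continuous path of Fredholm pairs in a fixed space, $W_t$ is norm continuous, and Lemma \ref{lem:exist} applies to $\Theta_t$. The operator $-W_t$ is the Souriau map. The Maslov index is defined in \cite{BF} and \cite[\S3.1]{Furutani} by Phillips' formula for its eigenvalues near $-1$, and so it agrees with Definition \ref{def:maslov}. Our orientation is that of \cite{PW}: the rotation $e^{t\cI}$ increases the angles and has the positive crossing form $\omega(y,\cI y)=\|y\|^2$.

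\end{document}
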